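\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\Y{\mathbf{Y}}
\def\YR{\mathbf{Y}(R)}
\def\PP{\mathbf{P}}
\def\cP{{\cal P}}
\def\cW{{\cal W}}
\def\Rs{R_{\rm st}}
\def\ot{\otimes}
\def\ov{\overline}
\def\La{\Lambda}
\def\de{\delta}
\def\om{\omega}
\def\sa{{\sf a}}
\def\sB{{\sf b}}
\def\sC{{\sf c}}
\def\Tr{{\rm Tr}}
\def\End{{\rm End}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill\rule{6.5pt}{6.5pt}\medskip}

\begin{document}

\title{Finite-dimensional representations of braided Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The finite-dimensional irreducible modules of the braided Yangians and of the Yangians of RTT type are described for every skew-invertible even symmetry, involutive or Hecke with $q$ not a root of unity. These algebras have no triangular decomposition in general, and no covariance of the modules is assumed. Each irreducible module of a braided Yangian is shown to arise from a solution of the constant reflection equation by repeating an explicit operation, which adds one site to a spin chain. A second evaluation morphism is needed besides the known one, and these two suffice. For the Yangians of RTT type with invertible leading coefficient, the irreducible modules are put in bijection with triples made of a scalar series, a collection of Drinfeld polynomials and an irreducible constant solution of the RTT relation.
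\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020:} 17B37, 16T25, 81R50

\section{Introduction}

The finite-dimensional representations of Drinfeld's Yangian $\Y(gl(N))$ are the monodromy matrices of the spin chains governed by the Yang $R$-matrix. The irreducible ones have the following properties, which go back to Tarasov \cite{T} and Drinfeld \cite{D} (see \cite{Mo}).
\begin{enumerate}
\item[{\bf 1.}] The generating matrix is a scalar multiple of a polynomial.
\item[{\bf 2.}] Up to a scalar factor, the module is a subquotient of a tensor product of evaluation modules.
\item[{\bf 3.}] Up to a scalar factor, the module is determined by $N-1$ monic polynomials, which can be arbitrary.
\end{enumerate}
The trigonometric analog is due to Chari and Pressley \cite{CP}. In both cases the proofs start from a highest vector.

Gurevich and Saponov \cite{GS} attached Yangians to a much wider class of $R$-matrices. Let $V=\C^N$, and let $R\in\End(V^{\ot2})$ be a braiding with $(qI-R)(q^{-1}I+R)=0$. We assume that either $q=1$ (an {\em involutive symmetry}) or $q$ is not a root of unity (a {\em Hecke symmetry}). In these two cases put respectively
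\begin{equation}\label{bax}
R(u,v)=R-g(u,v)I,\qquad g(u,v)=\frac1{u-v}\quad{\rm or}\quad g(u,v)=\frac{(q-q^{-1})u}{u-v}.
\end{equation}
The {\em braided Yangian} $\YR$ and the {\em Yangian of RTT type} are defined by
\begin{align}
R(u,v)L_1(u)RL_1(v)&=L_1(v)RL_1(u)R(u,v), & L(u)&=I+\sum_{k\ge1}L[k]u^{-k},\label{bY}\\
R(u,v)T_1(u)T_2(v)&=T_1(v)T_2(u)R(u,v), & T(u)&=\sum_{k\ge0}T[k]u^{-k}.\label{RTT}
\end{align}
Evaluation modules and their products were constructed in \cite{GS}. It was also pointed out there that the lack of a triangular decomposition obstructs the definition of Drinfeld modules. Later work deals with deformation properties \cite{GS2}, Bethe subalgebras \cite{GSS} and quantum vertex algebras \cite{Ko}. To our knowledge, the irreducible modules have not been determined for general $R$.

The purpose of this paper is to extend the properties {\bf 1}--{\bf 3}. Throughout, $R$ is skew-invertible and even, of bi-rank $(m|0)$ with $m\ge2$. The number $N$ may exceed $m$: for $m=2$ every $N\ge2$ occurs \cite{G}. We put $h=1$, $\Omega=\C$ in the involutive case and $h=0$, $\Omega=\C\setminus\{0\}$ in the Hecke case. The constant (modified) reflection equation is
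\begin{equation}\label{RE}
RM_1RM_1-M_1RM_1R=h(RM_1-M_1R).
\end{equation}

\begin{definition}\rm
An {\em $L$-module} is a finite-dimensional solution of (\ref{bY}). A {\em $T$-module} is a finite-dimensional solution of (\ref{RTT}) in which $S=T[0]$ is invertible. It is {\em constant} if $T(u)=S$. For $f\in1+u^{-1}\C[[u^{-1}]]$, the module $f\cdot U$ is obtained from $U$ by multiplying the generating matrix by $f$.

An {\em evaluation module} is an $L$-module of one of two kinds:
$$
L(u)=I+M/u\qquad{\rm or}\qquad L(u)=(I-M/u)^{-1}.
$$
In the first kind $M$ solves (\ref{RE}). In the second kind $M$ solves (\ref{RE}) with $R$ replaced by $R^{-1}$.
\end{definition}

A $T$-module can be tensored with a module of either type. For $a\in\Omega$ the fusion procedure gives a $T$-module $\La(a)$ on the skew-symmetric tensors of degree $m-1$ (section 3). It plays the role of the dual vector representation.

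\begin{theorem}\label{main1}
For every irreducible $L$-module $U$ and every $a\in\Omega$, the module $\La(a)\ot U$ has exactly one irreducible submodule $\Phi_a(U)$. The irreducible $L$-modules are precisely the modules
$$
f\cdot\Phi_{a_1}\cdots\Phi_{a_n}(K),\qquad n\ge0,\quad a_i\in\Omega,
$$
where $K$ is an irreducible evaluation module of the first or the second kind.
\end{theorem}

Let $\PP=(P_1,\dots,P_{m-1})$ be a collection of monic polynomials with all roots in $\Omega$. In section 6 we attach to it a $T$-module $W(\PP)$.

\begin{theorem}\label{main2}
The map $(f,\PP,E)\mapsto f\cdot W(\PP)\ot E$, where $E$ runs over the isomorphism classes of irreducible constant modules, is a bijection onto the isomorphism classes of irreducible $T$-modules.
\end{theorem}

Thus, for both algebras the dependence on the spectral parameter is found completely. What remains is the constant equation, whose solutions depend on the particular $R$ and all occur in the answer. The list in Theorem \ref{main1} has repetitions, which we do not determine. Bi-ranks $(m|n)$ with $n>0$ and singular matrices $T[0]$ are not treated.

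We use the theorem of Ph\`ung H\^o Hai \cite{H} that the comodule category attached to $R$ depends only on $q$ and the bi-rank. This theorem transports covariant modules, such as those of \cite{GPS}. It does not transport arbitrary ones, for instance the numerical $K$-matrices of \cite{Mu,AKR}. We therefore transport the largest covariant ideal that annihilates a module. The quotient by this ideal may be infinite-dimensional, but the generating matrix over it satisfies a numerical polynomial equation. The main point is that, once the singularities of this matrix are separated, such an equation forces the matrix or its inverse to be linear.

Several tools are adapted from elsewhere. Singular points are moved as in the theory of difference equations (see \cite{Bo}). Roots of quantum minors are shifted as in \cite{NT,GKLO}. The uniqueness of $\Phi_a(U)$ is proved by the method of \cite{KKKO}. The two kinds of evaluation modules were suggested to us by the two families of small coweights of type $A$ \cite{AH}. For the standard Hecke symmetry, the nearest results we know concern Borel subalgebras of quantum affine algebras \cite{Bow} and the positive part of $U_q(\widehat{sl(2)})$ \cite{IT}.

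Sections 2 and 3 collect the properties of symmetries and tensor products. In section 4 we prove polynomiality and separate the singular points. Section 5 contains the main argument and the proof of Theorem \ref{main1}. Section 6 is devoted to the Yangians of RTT type.

\section{Symmetries and covariant algebras}

We write $P$ for the flip, $R_k=R_{k\,k+1}$, $X_{\ov1}=X_1$ and $X_{\ov{k+1}}=R_kX_{\ov k}R_k^{-1}$. Put $u^{[n]}=u+n$ in the involutive case, $u^{[n]}=q^{2n}u$ in the Hecke case, and $u^\pm=u^{[\pm1]}$. For $a\in\Omega$ the set $\{a^{[n]}:n\in\mathbb Z\}$ is called an {\em orbit}.

The next facts on the skew-symmetrizers $\cP^{(k)}$ and the $R$-trace are taken from \cite[Sections 2, 6]{GS} and \cite{GSS}. The projector $\cP^{(m)}$ has rank one, $\cP^{(m+1)}=0$, and $\cP^{(k)}R_i=-q^{-1}\cP^{(k)}$ for $i<k$. For a matrix $X$ over any algebra and $1\le k\le m$,
\begin{equation}\label{tr}
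\Tr_{R(2)}(R_1X_1R_1^{-1})=(\Tr_RX)\,I,\qquad \Tr_{R(k)}\cP^{(k)}=\kappa_k\cP^{(k-1)},\quad\kappa_k\ne0.
\end{equation}
In particular, $\Tr_RI\ne0$. The Yang-Baxter equation gives
\begin{align}
\cP^{(k)}_{2\dots k+1}R_1(u^{[k-1]},v)\cdots R_k(u,v)&=R_1(u,v)\cdots R_k(u^{[k-1]},v)\,\cP^{(k)}_{1\dots k},\label{fus1}\\
R_k(u,a^{[k-1]})\cdots R_1(u,a)\,\cP^{(k)}_{2\dots k+1}&=\cP^{(k)}_{1\dots k}R_k(u,a)\cdots R_1(u,a^{[k-1]}).\label{fus2}
\end{align}
The {\em fused matrices} are
\begin{equation}\label{fused}
L^{(k)}(u)=\cP^{(k)}L_{\ov1}(u^{[k-1]})\cdots L_{\ov k}(u)=L_{\ov1}(u)\cdots L_{\ov k}(u^{[k-1]})\,\cP^{(k)}.
\end{equation}
One has $L^{(m)}(u)=\de(u)\cP^{(m)}$, and the {\em determinant} $\de(u)$ is central in $\YR$.

Let $H(R)$ be generated by the entries of a matrix $Z$ and of its inverse, with $RZ_1Z_2=Z_1Z_2R$. It is a Hopf algebra with bijective antipode \cite{H}, and its finite-dimensional modules are the constant modules.

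A matrix $X$ of size $N^n$ over a left $H(R)$-comodule algebra $A$ is called {\em invariant} if the coaction sends it to $(Z_1\cdots Z_n)X(Z_1\cdots Z_n)^{-1}$. Equivalently, it is a comodule morphism $V^{\ot n}\to A\ot V^{\ot n}$. The matrices $R_i$ are invariant. Invariant matrices are closed under products and under $X\mapsto X\ot I$, and the entries of each of them span a subcomodule. Hence $\YR$ is a comodule algebra in which all $L[k]$ are invariant. An ideal which is a subcomodule is called {\em covariant}.

The {\em standard} symmetry acts in $(\C^m)^{\ot2}$:
$$
\Rs=q\sum_iE_{ii}\ot E_{ii}+\sum_{i\ne j}E_{ij}\ot E_{ji}+(q-q^{-1})\sum_{i<j}E_{ii}\ot E_{jj}.
$$

\begin{proposition}\label{hai}{\bf\cite{H}}
There is a monoidal equivalence between the categories of comodules over $H(R)$ and over $H(\Rs)$, which sends $V$ to $\C^m$ and $R$ to $\Rs$.
\end{proposition}

The equivalence sends a comodule algebra $A$ to a comodule algebra $A_{\rm st}$. It identifies their algebras of invariant matrices, as well as their covariant ideals and the products of these ideals. The generators of $\YR$ form copies of $V\ot V^*$, and its relations are built from $R$ and the duality morphisms. Therefore $\YR_{\rm st}=\Y(\Rs)$.

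\section{Evaluation morphisms, tensor products}

\begin{proposition}\label{ev}
The matrix $I+M/u$ satisfies {\rm(\ref{bY})} iff $M$ solves {\rm(\ref{RE})}. The matrix $(I-M/u)^{-1}$ satisfies {\rm(\ref{bY})} iff $M$ solves {\rm(\ref{RE})} for $R^{-1}$.
\end{proposition}

\pf For $L(u)=u+M$ the difference of the two sides of (\ref{bY}) equals that of (\ref{RE}) (cf. \cite[Section 5]{GS}). The matrix $R(u,v)^{-1}$ is proportional to $R(v,u)$. In the Hecke case $R(v,u)$ is the current matrix (\ref{bax}) of $R^{-1}$, and in the involutive case it equals $R(-u,-v)$. Inverting (\ref{bY}), we see that $L(u)$ is a solution for $R$ iff $L(-u)^{-1}$ is a solution for $R^{-1}$. This gives the second claim. \qed

In a $T$-module put $L(u)=T(u)S^{-1}$. The leading term of (\ref{RTT}) in $u$ is $S_1T_2(v)R=RT_1(v)S_2$. It follows that a $T$-module is the same as an $L$-module with an invertible matrix $S$ such that
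\begin{equation}\label{S}
RS_1S_2=S_1S_2R,\qquad S_1L_2(u)=L_{\ov2}(u)S_1.
\end{equation}
In this case
\begin{equation}\label{TL}
T_1(u_1)\cdots T_k(u_k)=L_{\ov1}(u_1)\cdots L_{\ov k}(u_k)\,S_1\cdots S_k.
\end{equation}
By the braid relation, the blocks of $RP$ with respect to the second factor define a representation $\rho$ of $H(R)$ in $V$. In terms of the coaction, the second relation (\ref{S}) reads
\begin{equation}\label{Sy}
S\,y=\sum\rho(y_{(-1)})\,y_{(0)}\,S,\qquad y\in\YR.
\end{equation}
So $\de(u)$ commutes with $S$. Also, for a covariant ideal $J$ and a $T$-module $U$, both $JU$ and the subspace killed by $J$ are $T$-submodules.

The tensor product of two $T$-modules has the matrix $T_W(u)T_U(u)$. Its $L$-matrix is $T_W(u)L_U(u)S_W^{-1}$, and this formula makes sense for any $L$-module $U$. Indeed, induction on $k$ and the relation $S_1T_2(v)R=RT_1(v)S_2$ give in $W\ot U$
$$
L_{\ov1}(u_1)\cdots L_{\ov k}(u_k)=T_{W,1}(u_1)\cdots T_{W,k}(u_k)\,L_{U,\ov1}(u_1)\cdots L_{U,\ov k}(u_k)\,(S_{W,1}\cdots S_{W,k})^{-1}.
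$$
This yields (\ref{bY}). With $T^{(k)}$ and $S^{(k)}$ defined as in (\ref{fused}) without bars, it also yields
\begin{equation}\label{mult}
L^{(k)}_{W\ot U}(u)=T^{(k)}_W(u)\,L^{(k)}_U(u)\,(S^{(k)}_W)^{-1},\qquad \de_{W\ot U}=\de_W\,\de_U.
\end{equation}

For $a\in\C$ the matrix $T(u)=R(u,a)P$ defines a $T$-module $V(a)$. Here the first factor of $V\ot V$ is the module and the second one carries the matrix indices. The formula for $\cP^{(m)}_{2\dots m+1}R_1(u^{[m-1]},a)\cdots R_m(u,a)$ in \cite[Section 6]{GS} gives
\begin{equation}\label{detV}
\de_{V(a)}(u)=(u-a^+)/(u-a).
\end{equation}
A product $V(a_n)\ot\dots\ot V(a_1)$ is called a {\em chain}. Place $V(a_i)$ in the space $i$ and the matrix indices in the space $n+1$. Then the product of the chain with $U$ has the matrix
\begin{equation}\label{chain}
R_n(u,a_n)\cdots R_1(u,a_1)\,L_1(u)\,R_1\cdots R_n.
\end{equation}
If $U$ is a $T$-module, the matrix $S$ of this product commutes with $R_1,\dots,R_{n-1}$ and, by (\ref{S}), with $L_1(z)$.

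By (\ref{fus2}), the image of $\cP^{(k)}$ in $V(a^{[k-1]})\ot\dots\ot V(a)$ is a submodule $\La_k(a)$. We put $\La(a)=\La_{m-1}(a)$. The relation $\cP^{(m+1)}=0$ shows that $\cP^{(m)}R_m\cP^{(m)}$ is proportional to $\cP^{(m)}$, so $L(u)$ is scalar on $\La_m(a)$. Thus $\La_m(a)=f\cdot D$, where $D$ is a one-dimensional constant module independent of $a$. Let $D^{-1}$ be the constant module with the inverse matrix.

Finally, for any constant module $E$, the relation (\ref{RTT}) says that $S_E$ intertwines $E\ot V(a)$ with $V(a)\ot E$. Hence, {\em constant modules commute up to isomorphism with chains and with the modules $\La_k(a)$}.

\section{Polynomial form, singular points}

In this section $U$ is an irreducible module of either type.

\begin{proposition}\label{poly}
In $U$ the matrix $L(u)$ is a scalar multiple of a polynomial.
\end{proposition}

\pf Consider the equation
\begin{equation}\label{mixed}
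R(u,v)X_1(u)RL_1(v)=L_1(v)RX_1(u)R(u,v)
\end{equation}
for $X(u)$ with values in $\End(V\ot U)$. For a $T$-module add the equation $S_1X_2=X_{\ov2}S_1$. Expanding in $v$, we get a linear system over $\C(u)$ with finitely many unknowns. It has the solution $L(u)$ over $\C((u^{-1}))$, hence it has a non-zero polynomial solution $X(u)$.

Multiply (\ref{mixed}) by $u-v$ and put $v=u$. This gives $L_1^{-1}X_1=R\,X_1L_1^{-1}R^{-1}$. By (\ref{tr}), we get $L^{-1}X=x(u)I$ with $x(u)\in\End(U)((u^{-1}))$, and then also $XL^{-1}=x(u)I$. Substituting $X=xL$ back into the equations, we find that $x(u)$ commutes with $L(v)$, and with $S$ in the case of a $T$-module. By Schur's lemma $x(u)$ is scalar. \qed

Thus, $L(u)$ is proportional to a unique polynomial $Q(u)=u^dI+\dots$ which vanishes at no point. We call $Q$ the {\em reduced matrix} and $d$ the {\em degree} of $U$. From now on, maps between modules are considered up to scalar factors of the generating matrices. We write $Q^{(k)}$ and $\de$ for the fused matrices and the determinant of $Q$. By Schur's lemma $\de(u)$ is a scalar polynomial.

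\begin{definition}\rm
A point $a\in\C$ is {\em singular} if the operator $Q(a)$ on $V\ot U$ is not invertible. The module $U$ is {\em non-resonant} if each orbit contains at most one singular point.
\end{definition}

Applying $\Tr_{R(2\dots m)}$ to the last expression in (\ref{fused}) with $k=m$, we see that $\de(u)I$ is $Q(u)$ times a polynomial. So every singular point is a root of $\de$.

\begin{proposition}\label{red}
There are irreducible modules $U=U_0,U_1,\dots,U_n$ of the same type and points $a_i\in\Omega$ such that $U_{i-1}$ embeds in $\La(a_i)\ot U_i$ and $U_n$ is non-resonant.
\end{proposition}

\pf Suppose that $a\in\Omega$ and $a^{[s]}$, $s>0$, are both singular. The module $V(a)\ot U$ has the matrix $R(u,a)Q_1(u)R$. By (\ref{bY}) at $v=a$, the image of $Q_1(a)$ is a submodule. It is proper, and it is stable under $S$ if $U$ is a $T$-module. Let $U'$ be an irreducible quotient of the cokernel.

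The residue of $R(u,a)Q_1(u)R$ at $u=a$ is proportional to $Q_1(a)R$ and so vanishes on $U'$. Hence this matrix is a monic polynomial of degree $d$ on $U'$. Either $U'$ has smaller degree than $U$, or this polynomial is its reduced matrix. In the latter case, by (\ref{mult}) and (\ref{detV}), one root $a$ of $\de$ is replaced by $a^+$ and the other roots are unchanged.

Consider the composition
$$
D\ot U=\La_m(a)\ot U\subset\La(a^+)\ot V(a)\ot U\to\La(a^+)\ot U'.
$$
By (\ref{tr}), the contractions of the tensor spanning $\La_m(a)$ with $\La(a^+)^*$ span $V$. So the composition is non-zero, and therefore injective. It follows that $U$ embeds in $\La(a^+)\ot U_1$, where $U_1=D^{-1}\ot U'$ has the same degree and determinant as $U'$.

As long as the degree is unchanged, the highest root of $\de$ in each orbit stays fixed. The total distance from the roots to the highest roots of their orbits drops by one at each step. So the process terminates. \qed

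\begin{proposition}\label{soc}
If $U$ is an irreducible $L$-module and $a\in\Omega$, then $\La(a)\ot U$ has exactly one irreducible submodule. It is generated by the image of the leading coefficient of $Q^{(m-1)}(u)$ at $u=a$.
\end{proposition}

\pf Put $\La=\La(a)$ and $k=m-1$. Let $F\ne0$ be a submodule, and let $F_0\subset U$ be spanned by the contractions of $F$ with $\La^*$. Let $X$ be the matrix space $V$ or ${\rm Im}\,\cP^{(k)}$, and let $S_X$ be the corresponding operator $S_\La$ or $S^{(k)}_\La$ on $X\ot\La$. Since the antipode of $H(R)$ is bijective, the partial transpose of $S_X^{-1}$ is invertible. Hence the contractions of $S_X^{-1}(X\ot F)$ with $\La^*$ span $X\ot F_0$.

For $X=V$ and generic $u$ we have $Q(u)S_X^{-1}(V\ot F)\subset T_\La(u)^{-1}(V\ot F)$. Contracting, we see that $F_0$ is a submodule. So $F_0=U$.

Now let $X={\rm Im}\,\cP^{(k)}$, which is a second copy of $\La$. The leading coefficient of $T^{(k)}_\La(u)$ at $u=a$ is proportional to the flip $\sigma$ of $X$ and $\La$. Indeed, this is an identity between polynomials in the $R_i$, so by Proposition \ref{hai} it suffices to know it for $\Rs$. There it is the known regularity of the $R$-matrix of a fundamental representation \cite{KRS,DO}.

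Let $Q_*\ne0$ be the leading coefficient of $Q^{(k)}(u)$ at $u=a$. By (\ref{mult}), the operator $\sigma Q_*S_X^{-1}$ preserves $X\ot F$. Contracting with $X^*$, we conclude that $F$ contains the image of $Q_*$, regarded as an operator on $\La\ot U$. \qed

\section{Quantum minors, non-resonant modules}

Let $U$ be an irreducible non-resonant module of either type, and let $\Sigma$ be its set of singular points. Let $A(U)$ be the quotient of $\YR$ by the largest covariant ideal annihilating $U$. An invariant matrix over $A(U)$ which vanishes on $U$ is zero. So $Q(u)$ is a polynomial matrix over $A(U)$ with scalar determinant, and the following properties hold.
\begin{enumerate}
\item[(a)] For $z\in\C\setminus\Sigma$ the matrix $Q(z)$ is invertible.
\item[(b)] For $w\in\C$ the matrix $Q(w)$ is annihilated by a non-zero polynomial with complex coefficients.
\item[(c)] The product of two non-zero covariant ideals is non-zero.
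\end{enumerate}
The last property holds because $JU=U$ for every such ideal $J$. By Proposition \ref{hai}, all this remains true in $A=A(U)_{\rm st}$.

\begin{proposition}\label{key}
{\rm(i)} Either $Q(u)$ or $Q(u)^{-1}$ is a scalar multiple of a polynomial of degree at most one.

{\rm(ii)} If $d\ge1$, then the entry $Q_{1m}(u)$ is not nilpotent in $A[u]$.
\end{proposition}

The claim (i) concerns invariant matrices, so it suffices to prove it over $A$. Until the end of the proof we assume that $R=\Rs$ and $d\ge1$.

For $1\le k\le m$ let $p_k(u)$ be the monic scalar polynomial of greatest degree dividing $Q^{(k)}(u)$. Put $d_k=kd-\deg p_k$, $p_0=1$ and $d_0=0$. Thus $d_1=d$ and $d_m=0$.

\begin{lemma}\label{rk}
The ratio $r_k(u)=p_k(u)/p_{k-1}(u^+)$ is a polynomial with all roots in $\Sigma$. The matrix $Q(u)^{-1}$ is a scalar multiple of a polynomial of degree $d_{m-1}$.
\end{lemma}

\pf The identity
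$$
Q^{(k)}(u)=\cP^{(k)}Q^{(k-1)}(u^+)\,Q_{\ov k}(u)
$$
shows that $r_k$ is a polynomial. Suppose that $r_k(z)=0$ with $z\notin\Sigma$. Then the value $X\ne0$ of $Q^{(k-1)}/p_{k-1}$ at $z^+$ satisfies $\cP^{(k)}X=0$. Taking $\Tr_{R(k)}$, we get $X=0$, a contradiction.

For $k=m$ the identity reads $\cP^{(m)}Q^{(m-1)}(u^+)=\de(u)\cP^{(m)}Q_{\ov m}(u)^{-1}$. By (\ref{tr}), both $Q^{(m-1)}$ and $Q^{-1}$ are recovered linearly from their products with $\cP^{(m)}$ in this formula. This gives the second claim. \qed

Let $x_1,\dots,x_m$ be the basis of $\C^m$, and let $\om=\sum_\sigma(-q)^{\ell(\sigma)}x_{\sigma(1)}\ot\dots\ot x_{\sigma(k)}$. In the Hecke case denote by $M^{(k)}$ the value of $Q^{(k)}/p_k$ at $u=0$, and put $\mu_k=\langle\om|M^{(k)}|\om\rangle\in A$. The next lemma deals with the point $0$, which is fixed by the shifts.

\begin{lemma}\label{zero}
In the Hecke case the product $\mu_1\cdots\mu_m$ is not nilpotent.
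\end{lemma}

\pf The algebra $A$ is a locally finite $U_q(gl(m))$-module algebra, and its covariant ideals are the ideals which are submodules. Call an ideal {\em graded} if it is spanned by weight vectors. Let $\partial$ be the skew derivation given by a raising or lowering Chevalley generator. If $J$ is a graded ideal, then so is $J+\partial J$.

Suppose that $J^n=0$, and apply $\partial^n$ to a product of $n$ weight vectors of $J$. Since the $q$-factorial of $n$ is non-zero, we get $(\partial J)^n\subset J$. So the sum of all nilpotent graded ideals is a submodule. Any finite-dimensional submodule of this sum generates a nilpotent covariant ideal. By (c) the sum is zero.

If $JJ'=0$ for graded ideals, then $J\,\partial J'\subset J'$. So the ideal $J(J'+\partial J')$ has square zero and must vanish. Thus the right annihilator of a graded ideal is covariant, and likewise the left one. By (c), the product of non-zero graded ideals is non-zero. Since $\mu_k$ has weight zero, it remains to show that $\mu_k\ne0$ and $\mu_kA=A\mu_k$.

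The tensor product of a highest and a lowest vector generates the $U_q(gl(m))$-module $\End({\rm Im}\,\cP^{(k)})$. So $\mu_k$ generates the span of the entries of $M^{(k)}\ne0$, and hence $\mu_k\ne0$.

The defining relations give
\begin{multline*}
R_1(u_1,v)\cdots R_k(u_k,v)\,Q_{\ov1}(u_1)\cdots Q_{\ov k}(u_k)Q_{\ov{k+1}}(v)\\
=Q_1(v)Q_{\ov2}(u_1)\cdots Q_{\ov{k+1}}(u_k)\,R_1(u_1,v)\cdots R_k(u_k,v).
\end{multline*}
Put $u_i=u^{[k-i]}$, multiply by $\cP^{(k)}_{2\dots k+1}$ on the left and use (\ref{fus1}). Then divide by $p_k(u)$ and put $u=0$. Since $R(0,v)=R$, we find that $Q_1(v)$ commutes with $R_1\cdots R_kM^{(k)}R_k\cdots R_1$.

Now, $R_k\cdots R_1(x_i\ot\om)=\theta_i\,\om\ot x_i$, where $\theta_i=q$ for $i\le k$ and $\theta_i=1$ otherwise. Also, $\Rs$ is a symmetric matrix. Taking the $(\om,\om)$ entry in the spaces $2,\dots,k+1$, we get $\theta_i^2\mu_kQ_{ij}(v)=\theta_j^2Q_{ij}(v)\mu_k$. \qed

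Let $A$ act on itself by left multiplication. Define operators $s_{ij}$ on $A$ by the formula $S(y)=\sum\rho(y_{(-1)})y_{(0)}$. They satisfy (\ref{S}). The matrix $S$ is upper triangular, and its diagonal entries act on weight vectors by powers of $q$. For $q=1$ it is the identity. Let $\tilde A\supset A$ be the algebra generated by $A$ and the entries of $S^{\pm1}$. The matrix $T(u)=Q(u)S$ over $\tilde A$ satisfies (\ref{RTT}). Its quantum minors are
$$
t^{i_1\dots i_k}_{j_1\dots j_k}(u)=\sum_\sigma(-q)^{\ell(\sigma)}\,t_{i_{\sigma(1)}j_1}(u^{[k-1]})\cdots t_{i_{\sigma(k)}j_k}(u).
$$
By (\ref{TL}) they are divisible by $p_k(u)$. For $i,j\ge k$ put
$$
\tau^k_{ij}(u)=t^{1\dots k-1,\,i}_{1\dots k-1,\,j}(u)/p_k(u),\qquad \sa_k=\tau^k_{kk},\quad\sB_k=\tau^k_{k,k+1},\quad\sC_k=\tau^k_{k+1,k},
$$
and $\sa_0=1$. The polynomial $\tau^k_{ij}$ has degree at most $d_k$. Its coefficient of $u^{d_k}$ is a non-zero multiple of $s_{11}\cdots s_{k-1,k-1}s_{ij}$. In the Hecke case $\sa_k(0)$ is a non-zero multiple of $\mu_ks_{11}\cdots s_{kk}$.

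We use two standard facts. They can be found in \cite[Chapter 1]{Mo} for $q=1$, and in \cite[Section 4]{NT} and \cite[Sections 2, 3]{HM} otherwise; the last paper uses the transposed convention.

First, a quantum minor commutes with the entries of its own submatrix. So the $\sa_k$ commute with each other, and $\sa_k$ commutes with $\sB_l$ and $\sC_l$ for $l\ne k$. Let $\Gamma$ be the commutative algebra generated by the coefficients of the $\sa_k$ and by the $s_{kk}^{-1}$.

Second, by the quantum Sylvester theorem, the matrix $\tau^k(u)$ satisfies (\ref{RTT}), and for $i,j>k$
\begin{align}
\sa_k(u^+)\tau^k_{ij}(u)-q\,\tau^k_{ik}(u^+)\tau^k_{kj}(u)&=\varphi_k(u)\,\sa_{k-1}(u^+)\,\tau^{k+1}_{ij}(u),\label{S1}\\
\sa_k(u)\tau^k_{ij}(u^+)-q\,\tau^k_{kj}(u)\tau^k_{ik}(u^+)&=\varphi_k(u)\,\sa_{k-1}(u^+)\,\tau^{k+1}_{ij}(u).\label{S2}
\end{align}
Here $\varphi_k=r_{k+1}/r_k$ comes from the division by the $p_k$. By Lemma \ref{rk}, its zeros and poles lie in $\Sigma$. For $j=k$ the left hand side of (\ref{S1}) vanishes. With $g=g(u,v)$, the relation (\ref{RTT}) for $\tau^k$ includes
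\begin{equation}\label{exch}
\begin{split}
\sB_k(v)\sa_k(u)&=(q-g)\,\sa_k(u)\sB_k(v)-(q-q^{-1}-g)\,\sa_k(v)\sB_k(u),\\
\sC_k(u)\sa_k(v)&=(q-g)\,\sa_k(v)\sC_k(u)-(q-q^{-1}-g)\,\sa_k(u)\sC_k(v).
\end{split}
\end{equation}

Let $\K\supset\C$ be an algebraically closed field. By an {\em eigenvector} we mean a non-zero element $\xi$ of a right $\K\ot\tilde A$-module such that
$$
\xi\,\sa_k(u)=\alpha_k\prod_{s=1}^{d_k}(u-z_{ks})\;\xi,\qquad 1\le k\le m.
$$
The $z_{ks}$ are called its {\em roots of level $k$}.

Let $z$ be such a root, non-zero in the Hecke case. By (\ref{exch}), the element $\xi\,\sB_k(z)$ is either zero or an eigenvector, in which $z$ is replaced by $z^+$ and $\alpha_k$ by $q^{-1}\alpha_k$. The same holds for $\xi\,\sC_k(z)$, with $z^-$ and $q\alpha_k$. By (\ref{S2}) and (\ref{S1}),
\begin{equation}\label{updown}
\begin{split}
-q\,\xi\,\sB_k(z)\sC_k(z^+)&=\varphi_k(z)\,\xi\,\sa_{k-1}(z^+)\sa_{k+1}(z),\\
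-q\,\xi\,\sC_k(z)\sB_k(z^-)&=\varphi_k(z^-)\,\xi\,\sa_{k-1}(z)\sa_{k+1}(z^-).
\end{split}
\end{equation}

\begin{lemma}\label{gen}
For a suitable field $\K$ there is an eigenvector whose roots are algebraically independent over $\C$.
\end{lemma}

\pf Let $\mathfrak p$ be a minimal prime of $\Gamma$, and let $\K$ be the algebraic closure of its residue field. The ring $\Gamma_{\mathfrak p}$ is Artinian and embeds in $\Gamma_{\mathfrak p}\ot_\Gamma\tilde A$. So the module $\K\ot_\Gamma\tilde A$ is non-zero, and its generator $\xi=1\ot1$ is an eigenvector. In the Hecke case, Lemma \ref{zero} lets us choose $\mathfrak p$ so that all roots of $\xi$ are non-zero.

Call a root $z$ {\em rising} if none of $z,z^+,z^{[2]},\dots$ lies in $\Sigma$, and {\em falling} otherwise. Since $U$ is non-resonant, for a falling root none of $z^-,z^{[-2]},\dots$ lies in $\Sigma$. Group the roots into orbits, and choose a base point $z_0$ in each of them. Assign the {\em height} $n+k/2$ to a root $z_0^{[n]}$ of level $k$.

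By (\ref{updown}), a rising root can be moved one step up unless a root of an adjacent level in its orbit is higher by exactly $1/2$. Such a root would also be rising. Similarly, a falling root can be moved one step down unless a falling root of an adjacent level in its orbit is lower by exactly $1/2$.

List the rising roots of an orbit in order of non-increasing height. Move the first one up by $n_1$ steps, then the second one by $n_2$ steps, and so on, with $n_1\ge n_2\ge\dots\ge0$. No move is obstructed. Treat the falling roots symmetrically, and do this in every orbit. The resulting collections of roots are Zariski dense in $\K^{d_1+\dots+d_{m-1}}$.

Hence, after the $\sa_k$ are made monic, their remaining coefficients generate a polynomial subring of $\Gamma$. Some minimal prime of $\Gamma$ meets this subring in zero. The eigenvector attached to this prime has the required property. \qed

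Fix such an eigenvector $\xi$, and apply (\ref{S1}) with $i=j=k+1$ to it. The left hand side is polynomial in $u$, and the roots of $\xi$ are transcendental. So $\varphi_k$ is a polynomial. Its degree is
$$
2d_k-d_{k-1}-d_{k+1}\ge0.
$$
Thus the sequence $d_k$ is concave. In particular, $d_k\ge1$ for $0<k<m$.

For an integer array $n=(n_{ks})$, let $\cW_n$ be the eigenspace with the roots $z_{ks}^{[n_{ks}]}$ and the leading coefficients $\alpha_kq^{-\sum_sn_{ks}}$. The sum $\cW$ of these spaces is direct. Let $e_{ks}$ be the unit arrays, and let $z=z_{ks}^{[n_{ks}]}$. By (\ref{updown}), the maps
$$
\sB_k(z):\cW_n\to\cW_{n+e_{ks}},\qquad\sC_k(z):\cW_n\to\cW_{n-e_{ks}}
$$
are bijective.

To return from $T$ to $Q$, put
$$
\nu^k_{ij}(u)=\sum_{p\ge k}\tau^k_{ip}(u)\,(S^{-1})_{pj},\qquad i,j\ge k.
$$
Then $\nu^1=Q$ and $\nu^k_{ik}=\tau^k_{ik}s_{kk}^{-1}$. For $i,j>k$ the relation (\ref{S1}) gives
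\begin{equation}\label{S3}
\sa_k(u^+)\nu^k_{ij}(u)-q\,\tau^k_{ik}(u^+)\nu^k_{kj}(u)=\varphi_k(u)\,\sa_{k-1}(u^+)\,\nu^{k+1}_{ij}(u).
\end{equation}
The formula for the leading coefficients shows that, for $i>k$, both $\tau^k_{ik}$ and $\nu^k_{ki}$ have degree less than $d_k$.

\begin{lemma}\label{path}
Let $k<i$, and let $w\in\K$ not be a shift of a root of level $k$. Then
$$
\cW_n\,\tau^k_{ik}(w)\subset\bigoplus_\pi\cW_{n-\pi},\qquad\cW_n\,\nu^k_{ki}(w)\subset\bigoplus_\pi\cW_{n+\pi},
$$
where $\pi$ runs over all sums $e_{k,s_k}+\dots+e_{i-1,s_{i-1}}$. Every component $\cW_n\to\cW_{n\mp\pi}$ of these operators is bijective.
\end{lemma}

\pf We use descending induction on $k$. Apply Lagrange interpolation at the $d_k$ roots of level $k$ of $\cW_n$. All interpolation coefficients at $w$ are non-zero. So it suffices to evaluate the operators at one such root $z=z_{ks}^{[n_{ks}]}$, and to prove the claim with $s_k=s$.

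Write $\zeta\in\cW_n$ as $\zeta=\eta\,\sB_k(z^-)=\eta'\sC_k(z^+)$, where $\eta\in\cW_{n-e_{ks}}$ and $\eta'\in\cW_{n+e_{ks}}$. Then (\ref{S2}) at $u=z^-$ and (\ref{S3}) at $u=z$ give
\begin{align*}
-q\,\zeta\,\tau^k_{ik}(z)&=\varphi_k(z^-)\,\eta\,\sa_{k-1}(z)\,\tau^{k+1}_{i,k+1}(z^-),\\
-q\,\zeta\,\nu^k_{ki}(z)&=\varphi_k(z)\,\eta'\sa_{k-1}(z^+)\,\nu^{k+1}_{k+1,i}(z).
\end{align*}
The factors $\varphi_k$ and $\sa_{k-1}$ act here by non-zero scalars. For $i=k+1$ so do the last factors. For $i>k+1$ the induction hypothesis applies to them. \qed

\noindent{\bf Proof of Proposition \ref{key}.} Grade $\cW$ by $\sum_k(n_{k1}-n_{k2})$, where $n_{k2}$ is omitted if $d_k=1$. Fix $w\in\C$. By Lemma \ref{path}, the operator $Q_{1m}(w)=\nu^1_{1m}(w)$ has an injective top component, of degree $m-1$. This proves (ii).

Suppose that $d_1\ge2$ and $d_{m-1}\ge2$. By concavity, $d_k\ge2$ for $0<k<m$. By (\ref{S3}), Lemma \ref{path} and descending induction on $k$, the operator $\nu^k_{ij}(w)$ preserves $\cW$ and raises the degree by at most $i+j-2k$.

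For $Q_{mm}(w)=\nu^1_{mm}(w)$, the component of degree $2m-2$ comes only from the term $\tau^1_{m1}(w^+)\nu^1_{1m}(w)$ in (\ref{S3}). It is the product of an invertible element of $\Gamma$-action and two bijective components. These two shift $n$ by $-\sum_ke_{k2}$ and by $\sum_ke_{k1}$. So it is injective.

Now consider
$$
(Q(w)^n)_{mm}=\sum Q_{mi_1}(w)Q_{i_1i_2}(w)\cdots Q_{i_{n-1}m}(w).
$$
Only the term with all indices equal to $m$ reaches the degree $n(2m-2)$, and its top component is injective. So the powers of $Q(w)$ are linearly independent, which contradicts (b).

Thus $d_1\le1$ or $d_{m-1}\le1$, and (i) follows from Lemma \ref{rk}. \qed

\noindent{\bf Proof of Theorem \ref{main1}.} The first claim is Proposition \ref{soc}. It implies that all the listed modules are irreducible.

Conversely, by Propositions \ref{red} and \ref{soc}, every irreducible $L$-module has the form $f\cdot\Phi_{a_1}\cdots\Phi_{a_n}(K)$ with $K$ irreducible and non-resonant. By Proposition \ref{key}, after changing $f$ we may assume that $L(u)$ or $L(u)^{-1}$ is linear in $u^{-1}$ on $K$. By Proposition \ref{ev}, $K$ is an evaluation module. \qed

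\begin{remark}\rm
The second kind cannot be omitted. By (\ref{mult}) and (\ref{detV}), the number of roots of $\de$ in a given orbit is preserved modulo $m$ by the operations $\Phi_a$. For a module of the first kind, $\de$ has at most $m$ roots.

Take the standard Hecke symmetry with $m=3$. By \cite{Mu}, the equation (\ref{RE}) for $R^{-1}$ has a numerical solution $M$ with eigenvalues $0,a,b$, where $a,b\in\Omega$ lie in different orbits. For $L(u)=(I-M/u)^{-1}$ we have $d_1=2$ and $d_2=1$, so $r_2$ and $r_3$ are cubic. The polynomial $r_3$ is the denominator $u(u-a)(u-b)$ of $Q^{-1}$, and $r_2$ divides it. So $\de$, which is proportional to $r_3(u)r_2(u^+)$, has two roots in each of two orbits. This module cannot be obtained from the first kind.
\end{remark}

\section{Yangians of RTT type}

We begin with the Drinfeld modules.

\begin{proposition}\label{dr}
There are $T$-modules $W(\PP)$ with the following properties.

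{\rm(i)} The map $\YR\to\End\,W(\PP)$ is surjective, and its kernel is covariant.

{\rm(ii)} The $L$-modules $f\cdot W(\PP)$ are pairwise non-isomorphic.

{\rm(iii)} Every chain with parameters in $\Omega$ has a filtration by $T$-submodules whose factors, as $L$-modules, have the form $f\cdot W(\PP)$.
\end{proposition}

\pf First let $R=\Rs$, and consider a chain with parameters in $\Omega$. The image of $\Y(\Rs)$ contains the image of $U_q(gl(m))$. For $q=1$ the latter is generated by $L[1]$.

In the Hecke case $L(0)=T(0)S^{-1}$, where $T(0)$ is lower triangular, $S$ is upper triangular, and their diagonals are mutually inverse. The Gauss factors of $L(0)$ belong to the algebra generated by its entries. Also, $s_{ii}$ is a polynomial in $s_{ii}^{-2}$, since its eigenvalues are powers of $q$. So this algebra contains the entries of $S$ and $T(0)$. In particular, $\Y(\Rs)$ has the same image as the quantum affine algebra.

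By \cite{D}, \cite[Chapter 12]{CP} and \cite[Chapter 3]{Mo}, the composition factors of such chains are therefore labelled, up to scalar factors, by all collections $\PP$. The label is read from the vector killed by the $l_{ij}(u)$ with $i<j$. On this vector, the ratio of the eigenvalues of $l_{ii}(u)$ and $l_{i+1,i+1}(u)$ is proportional to $P_i(u^+)/P_i(u)$.

By Schur-Weyl duality, a composition series is given by orthogonal idempotents $\epsilon_1,\dots,\epsilon_s$ which are polynomials in $R_1,\dots,R_{n-1}$. They satisfy $\epsilon_iL(u)\epsilon_j=0$ for $i>j$. By Burnside's theorem, each map $y\mapsto\epsilon_iy\epsilon_i$ is onto $\End({\rm Im}\,\epsilon_i)$.

For any $R$, the matrix $L(u)$ of a chain is a polynomial in the $R_i$ by (\ref{chain}). So it defines a morphism of comodule algebras $\YR\to\End(V^{\ot n})$, and these morphisms correspond under Proposition \ref{hai}. The equivalence preserves the relations $\epsilon_iL\epsilon_j=0$, the surjectivity, and the equality of kernels. Two irreducible modules are isomorphic iff their kernels coincide. Finally, the $\epsilon_i$ commute with $S$, so the factors are $T$-modules. It remains to choose one factor $W(\PP)$ for each label. \qed

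\begin{lemma}\label{iso}
Let $W=f\cdot W(\PP)$, and let $U$ be a $T$-module which is a direct sum of copies of $W$ as an $L$-module. Then $U\cong W\ot E$ for a constant module $E$, unique up to isomorphism. The module $U$ is irreducible iff $E$ is.
\end{lemma}

\pf Write $U=W\ot E$, where $E$ is the multiplicity space. By (\ref{S}), the entries of $S_W^{-1}S_U$ commute with $\YR$, which acts as $\End\,W$. So they form a matrix $S_E$ of operators on $E$. It satisfies the first relation (\ref{S}), because $S_U$ and $S_W$ do. The submodules and isomorphisms of $U$ are then those of $E$. \qed

The remaining step uses the existence of dual modules, which has no counterpart for $L$-modules.

\begin{proposition}\label{const}
An irreducible non-resonant $T$-module is constant up to a scalar factor.
\end{proposition}

\pf Inverting (\ref{RTT}), we see that $T(-u)^{-1}$ defines an irreducible $T$-module for the symmetry $PR^{-1}P$. This symmetry is skew-invertible \cite{O} and has the same bi-rank. The new module is non-resonant, since the reduced forms of a matrix and of its inverse have the same singular points. So by Proposition \ref{key}(i) it suffices to exclude the case $Q(u)=u+M$. Suppose that $U$ is such a module. Let $U^{[n]}$ denote the module with the matrix $T(u^{[n]})$.

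\smallskip
{\em Step 1: the module $D\ot U^{[-1]}$ is a quotient of the product of a chain with $U$.}

Put $J_1=M_1$ and $J_{i+1}=R_iJ_iR_i-hR_i$. The equation (\ref{RE}) says that $J_1J_2=J_2J_1$. So these operators represent the affine Hecke algebra, or its degenerate form. In particular, they commute with each other, and $J_{n+1}$ commutes with $R_1,\dots,R_{n-1}$.

Equip $V\ot U$ with the matrix $u+J_2$ and with the matrix $S$ of $V(a)\ot U$, which does not depend on $a$. The relations (\ref{S}) hold. Indeed, the second one holds with $R$ in place of $L$ by the braid relation, and $S$ commutes with $J_1$. So we get a $T$-module. Modulo the image of $J_1+a$ we have
$$
R(u,a)(u+M_1)R\equiv u+J_2.
$$
Hence the cokernel of $J_1+a$ is a quotient of $V(a)\ot U$.

Iterating, we get a $T$-module $\tilde U=V^{\ot m}\ot U$ with the matrix $u+J_{m+1}$. The operators $J_1,\dots,J_m$ and $\cP^{(m)}$ are its endomorphisms. The quotient of $\tilde U$ by the images of all $J_i+a_i$, $i\le m$, is a quotient of $V(a_m)\ot\dots\ot V(a_1)\ot U$.

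Since $\cP^{(m+1)}=0$, only the Young diagram $(2,1^{m-1})$ occurs in ${\rm Im}\,\cP^{(m)}\ot V$. So the Jucys-Murphy element is scalar there. It is $R_m\cdots R_1R_1\cdots R_m=q^2$ in the Hecke case, and $\sum_iR_m\cdots R_i\cdots R_m=1$ in the involutive case. Therefore, on the image of $\cP^{(m)}$,
$$
J_{m+1}=q^2\,R_m^{-1}\cdots R_1^{-1}M_1R_1\cdots R_m-h.
$$
By (\ref{chain}), this direct summand of $\tilde U$ is $D\ot U^{[-1]}$. The commuting operators $J_1,\dots,J_m$ have a common eigenvector in the non-zero space ${\rm Hom}(\tilde U,D\ot U^{[-1]})$. It gives the required quotient map.

\smallskip
{\em Step 2: certain products of fixed dimension contain Drinfeld modules.}

In the Hecke case some $a_i$ may vanish, but then $V(a_i)$ is constant. Iterate Step 1, shift the parameter, and move the constant modules past the chains. For each $n>0$ we get a non-zero map $W_n\ot U^{[n]}\to U$. Here $W_n$ is the product of a chain with parameters in $\Omega$ and a constant module.

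Let $U^\vee$ be the dual space, on which the entries of $T(u)$ act by the transposes of the entries of $T(u)^{-1}$. It is a $T$-module, and the canonical element spans a trivial submodule of $U\ot U^\vee$. So there is a non-zero map
$$
W_n\to U\ot(U^\vee)^{[n]}.
$$
By Proposition \ref{dr}(iii), the target contains an $L$-submodule $W=f\cdot W(\PP)$. Its dimension is at most $(\dim U)^2$, whatever $n$ is.

Let $I_k\subset\YR$ correspond to the smallest covariant ideal of $\Y(\Rs)$ containing the coefficients of $l_{1m}(u)^k$. It is generated by the coefficients of certain homogeneous polynomials $\psi$ of degree $k$ in the entries of $L(u)$.

In any covariant quotient of $\Y(\Rs)$, the non-zero coefficients of the series $l_{1m}(u)^j$ generate simple subcomodules, which are non-isomorphic for different $j$. The comodule $\End\,W$ has length at most $(\dim U)^4$. So $I_kW=0$ for $k=(\dim U)^4$, and this number is independent of $n$.

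\smallskip
{\em Step 3: passing to the limit.}

Let $u_c=u+c$ in the involutive case and $u_c=cu$ in the Hecke case. Consider the matrix
$$
Q_c(u)=Q(u)\,S\,L_{U^\vee}(u_c)\,S^{-1}
$$
of operators on $U\ot U^\vee$, with $S=S_U$. For $c=n$, respectively $c=q^{2n}$, it is proportional to the $L$-matrix of $U\ot(U^\vee)^{[n]}$. For $w\in\Omega$ the matrix $Q_c(w)$ is rational in $c$. At $c=\infty$ it is regular and equals $Q(w)$, acting on the first factor.

Consider the operators $\psi(Q_c(w))\,y$, where $y$ is a monomial in the entries of the matrices $Q_c(w')$, and $w,w'\in\Omega$. By Step 2, any finite number of them have a common null vector for infinitely many values of $c$. This is a determinantal condition, so it also holds at $c=\infty$. Since the space is finite-dimensional, all the limiting operators have a common null vector.

Thus $I_k$ kills a non-zero vector of $U$. The vectors killed by $I_k$ form a $T$-submodule, so $I_kU=0$. Then $Q_{1m}(u)^k=0$ in $A(U)_{\rm st}[u]$, which contradicts Proposition \ref{key}(ii). \qed

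\noindent{\bf Proof of Theorem \ref{main2}.} By Lemma \ref{iso} and Proposition \ref{dr}(ii), the modules $f\cdot W(\PP)\ot E$ are irreducible and pairwise non-isomorphic.

Let $U$ be an irreducible $T$-module. By Propositions \ref{red} and \ref{const}, up to a scalar factor it embeds in the product of a constant module $E'$ with a chain whose parameters lie in $\Omega$. Hence it embeds in $W\ot E'$, where $W$ is one of the factors in Proposition \ref{dr}(iii). As an $L$-module, $U$ is then a direct sum of copies of some $f\cdot W(\PP)$. Lemma \ref{iso} completes the proof. \qed

\end{document}
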